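# The mixed BRST complex of a Lie superalgebra from a difference of squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su and Zhang's mixed cohomology of a Lie superalgebra rests on the theorem that a BRST element $\delta=c+q$ squares to zero. We give a three-step proof whose only calculation with signs is the one-line check that $c$ is invariant. Invariance makes $\delta+q$ and $\delta-q$ anticommute, so $\delta^2=q^2$. This common square commutes with $\delta$ and $q$, hence with $c$, and that forces it to vanish. We also show that the theorem is false for infinite-dimensional algebras, although the formal identity $\delta^2=0$ survives.

## 1. The theorem and its known proofs

We work over $\mathbb C$. Tensor products obey the Koszul sign rule, $|x|$ is the parity of $x$, and "$x$ commutes with $y$" means that the superbracket $[x,y]$ is zero.

Let $\mathfrak g$ be a Lie superalgebra with homogeneous basis $(E_a)$. Put $|a|=|E_a|$ and write $[A,E_b]=\sum_k \operatorname{ad}(A)_{kb}E_k$. Let $S=S(\Pi\mathfrak g^*)$ be the free supercommutative algebra on the dual variables $X_a$, of parity $|a|+1$. The Weyl superalgebra $\mathscr W$ has generators $X_a$ of degree $1$ and $\partial_a$ of degree $-1$, with $|\partial_a|=|X_a|$ and
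$$[X_a,X_b]=[\partial_a,\partial_b]=0,\qquad [\partial_a,X_b]=\delta_{ab}.$$
For a sub-superspace $D\subset\Pi\mathfrak g^*$, let $D^\perp\subset\operatorname{span}(\partial_a)$ be its annihilator. The *mixed Fock space* is the graded module
$$\mathcal F(D)=\mathscr W/(\mathscr WD+\mathscr WD^\perp).$$
We write $\Omega$ for the class of $1$.

Following [SZ], define
$$\Gamma(A)=-\sum_{b,k}(-1)^{|A||b|}\operatorname{ad}(A)_{kb}\,X_b\partial_k\qquad(A\in\mathfrak g),$$
$$c=\sum_a(-1)^{|a|}X_a\otimes E_a,\qquad q=\frac12\sum_a(-1)^{|a|}X_a\Gamma(E_a),\qquad \delta=c+q. \tag{1}$$
The elements $c,q,\delta$ of $\mathscr W\otimes U(\mathfrak g)$ are odd and of degree $1$. In [SZ], $c$ and $q$ are called $\delta_1$ and $\delta_2$.

**Main Theorem** ([SZ, Lemma 3.9 and Theorem 3.10]). *Let $\mathfrak g$ be finite-dimensional. Then $\delta^2=0$ in $\mathscr W\otimes U(\mathfrak g)$. Hence, for every sub-superspace $D\subset\Pi\mathfrak g^*$ and every $\mathfrak g$-module $V$, the spaces*
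$$C_D^p(\mathfrak g,V)=\mathcal F(D)_p\otimes V\qquad(p\in\mathbb Z)$$
*form a complex with differential $\delta$.*

Su and Zhang say in passing that the dimension may be infinite. However, $\delta$ belongs to $\mathscr W\otimes U(\mathfrak g)$, as they require, only in finite dimension. Section 4 shows that the theorem is false without this hypothesis, and proves a version that holds in every dimension.

### Known proofs

The proof in [SZ] first shows by calculation that $\Gamma$ is a homomorphism. It then computes $[c,c]$, $[c,q]$ and $[q,q]$ in coordinates, and reduces the last to the Jacobi identity by symmetrizing a triple sum.

For ordinary cochains the result goes back to Chevalley and Eilenberg [CE]; see [KS] for the Clifford algebra formulation. Two classical arguments adapt to the present setting.

The first uses Cartan's calculus (see [K], and [ScZ] for superalgebras). One establishes the relations among contractions, Lie derivatives and $\delta$, proves that $\delta$ is equivariant, and then shows $\delta^2=0$ by induction on degree.

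The second, which is the shortest I know, is the ghost calculation of BRST theory [BRS], also phrased in terms of homological vector fields [V]:

- (i) Compute $q(c)$ and $[c,c]$ to verify the Maurer–Cartan equation $q(c)=-\frac12[c,c]$.
- (ii) Apply $q$ again and compute $q^2(c)=-[q(c),c]=\frac12[[c,c],c]=0$. Conclude that the vector field $q^2$ vanishes.
- (iii) Expand $\delta^2$ and use (i) and (ii).

Recent treatments of superalgebras follow this route. The paper [CCGN, §2] carries out (ii) with structure constants and invokes it for integral forms. The paper [F, §2.2] takes $q^2=0$ as known and checks (i) and (iii) in coordinates.

### What is new

The theorem is Su and Zhang's; the contribution here is the proof. It removes both the quadratic calculation (i) and the cubic calculation (ii). **None of $[c,c]$, $[q,c]$ and $[q,q]$ is ever computed.** We obtain $\delta^2=q^2$, which is equivalent to the Maurer–Cartan equation, directly from the shape of (1). We then observe that this equality already forces both sides to vanish.

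The proof needs no induction, no Cartan formula and no Poincaré–Birkhoff–Witt theorem. It does not use that $\Gamma$ is a homomorphism or that $\delta$ is equivariant. These two facts follow afterwards by the same method.

The ingredients are classical: Koszul's formula for $q$ [K], the canonical element $c$, and the Bianchi identity in the form "an odd element commutes with its square" (as in [Q]). I have not seen them combined in this way.

## 2. Proof of the Main Theorem

### Setting

Call the elements $v=\sum f_a\partial_a$ of $\operatorname{Der}S$ *vector fields*. They act by derivations on the Lie superalgebra $S\otimes\mathfrak g$, so we have the usual semidirect product
$$L=\operatorname{Der}S\ltimes(S\otimes\mathfrak g).$$
Its bracket is the commutator on vector fields, together with
$$[v,h\otimes B]=v(h)\otimes B,\qquad [f\otimes A,h\otimes B]=(-1)^{|A||h|}fh\otimes[A,B]. \tag{2}$$
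We write $A$ for $1\otimes A$.

The evident map $L\to\mathscr W\otimes U(\mathfrak g)$ preserves brackets. Indeed, (2) holds there by the defining relations of $\mathscr W$ and $U(\mathfrak g)$. In $[f\partial_a,h\partial_b]$ the second-order terms cancel, leaving the commutator of vector fields.

The formulas (1) define odd elements of $L$, and $[\delta,\delta]$ maps to $2\delta^2$. So it suffices to prove that $[\delta,\delta]=0$ in $L$.

**Lemma.**

*(a) A vector field that commutes with $c$ is zero.*

*(b) For every $A\in\mathfrak g$, the element $\theta(A)=\Gamma(A)+A$ commutes with $c$.*

*Proof.* By (2), $[\sum_k f_k\partial_k,c]=\sum_k(-1)^{|k|}f_k\otimes E_k$, which gives (a). Since $\operatorname{ad}(A)_{kb}=0$ unless $|k|=|A|+|b|$, the same formula gives
$$[\Gamma(A),c]=-\sum_b(-1)^{|b|+|A|(|b|+1)}X_b\otimes[A,E_b]=-[A,c].\qquad\square$$

### The argument

**Step 1.** By (1),
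$$\delta-q=c,\qquad \delta+q=\sum_a(-1)^{|a|}X_a\,\theta(E_a).$$
By (2), $[fx,c]=f[x,c]$ for all $f\in S$ and $x\in L$. So part (b) of the Lemma gives $[\delta+q,\delta-q]=0$. The bracket of odd elements is symmetric, so the cross terms cancel and
$$[\delta,\delta]=[q,q]=:R.$$

**Step 2.** For any odd element $x$, the Jacobi identity reads $3[[x,x],x]=0$. Hence $R$ commutes with both $\delta$ and $q$, and so with $c=\delta-q$.

**Step 3.** The element $R=[q,q]$ is a vector field, because $q$ is one. By part (a) of the Lemma, $R=0$. $\blacksquare$

This completes the proof of the Main Theorem. Nothing below is needed for it.

## 3. The companion results

Su and Zhang also show that the complex is $\mathfrak g$-equivariant, and that $D=0$ gives the standard complex [SZ, Theorems 3.16 and 3.12]. For completeness we derive both. We use that the elements commuting with $c$ form a subalgebra of $L$, and that vector fields commute with $\mathfrak g\subset L$.

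**Proposition 1.** *The maps $\Gamma$ and $\theta$ are homomorphisms, and $[\theta(A),\delta]=0$. In particular, $C_D(\mathfrak g,V)$ is a complex of $\mathfrak g$-modules for every $D$.*

*Proof.* Consider
$$[\theta(A),\theta(B)]-\theta([A,B])=[\Gamma(A),\Gamma(B)]-\Gamma([A,B]),$$
$$[\theta(A),\delta+q]=2[\Gamma(A),q].$$
The left sides commute with $c$, and the right sides are vector fields. By the Lemma, all of them vanish. Thus $\theta(A)$ commutes with both $\delta+q$ and $\delta-q$, hence with $\delta$. $\square$

When $D$ is a submodule, [SZ] use the action $A(w\Omega)=[\Gamma(A),w]\Omega$ on $\mathcal F(D)$ instead of left multiplication by $\Gamma(A)$. By the Leibniz rule, the resulting operator on $\mathcal F(D)\otimes V$ has the same commutator with each element of $\mathscr W\otimes U(\mathfrak g)$ as $\theta(A)$ has. So it also commutes with $\delta$.

The standard complex consists of the super-alternating multilinear maps $\varphi:\mathfrak g^p\to V$. Write $\varphi_A=\varphi(A,\dots)$, with $\varphi_A=0$ if $p=0$. The action and the differential are defined recursively by
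$$(A.\varphi)_B=A.(\varphi_B)-(-1)^{|A||\varphi|}\varphi_{[A,B]},\qquad (d\varphi)_A=(-1)^{|A||\varphi|}A.\varphi-d(\varphi_A).$$

**Proposition 2.** *The complex $C_0(\mathfrak g,V)=S\otimes V$ is isomorphic to the standard complex.*

*Proof.* Let $\iota_A$ be the vector field with $[\iota_A,c]=A$, so that $\iota_{E_a}=(-1)^{|a|}\partial_a$. Then
$$[\theta(A),\iota_B]=\iota_{[A,B]},\qquad[\iota_A,\delta]=\theta(A). \tag{3}$$
In the first identity, both sides are vector fields whose bracket with $c$ is $[A,B]$. For the second, $[\iota_A,\delta]=[\iota_A,q]+A$ commutes with $\delta$ and $q$, because $[\delta,\delta]=[q,q]=0$. It therefore differs from $\theta(A)$ by a vector field commuting with $c$, which is zero.

For $\omega\in S^p\otimes V$, define a $p$-linear map $\Phi\omega$ of parity $|\omega|+p$. Put $\Phi\omega=\omega$ if $p=0$, and otherwise
$$(\Phi\omega)_A=(-1)^{|A|(|\omega|+1)}\Phi(\iota_A\omega).$$
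The $\iota_A$ commute, so $\Phi\omega$ is super-alternating. Up to signs, its values on basis elements are the $p$-th derivatives of $\omega$, so $\Phi$ is bijective.

We have $A.\Phi\omega=(-1)^{p|A|}\Phi(\theta(A)\omega)$. This is clear for $p=0$, and induction and (3) give
$$\begin{aligned}(A.\Phi\omega)_B&=(-1)^{|B|(|\omega|+1)+(p-1)|A|}\,\Phi\big((\theta(A)\iota_B-\iota_{[A,B]})\omega\big)\\&=(-1)^{p|A|}\big(\Phi(\theta(A)\omega)\big)_B.\end{aligned}$$
A second induction gives $\Phi\delta=d\Phi$:
$$(\Phi\delta\omega)_A=(-1)^{|A||\omega|}\Phi(\theta(A)\omega)-(-1)^{|A|(|\omega|+1)}\Phi(\delta\iota_A\omega)=(d\Phi\omega)_A.\qquad\square$$

## 4. Infinite dimension

Now let the basis $(E_a)$ be infinite, with $\mathscr W$ generated by the $X_a$ and $\partial_a$ as in [SZ]. Then (1) consists of infinite sums.

### The theorem fails for general $D$

It fails even when these sums define an operator. The following example is a small instance of the anomaly familiar from semi-infinite cohomology [FGZ].

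**Proposition 3.** *There are $\mathfrak g$, $D$ and $V$ such that each vector of $C_D(\mathfrak g,V)$ is killed by all but finitely many monomials of $\delta$, yet $\delta^2\ne0$.*

*Proof.* Let $\mathfrak g=\langle u,w\rangle\ltimes\mathbb C[t,t^{-1}]$, where both factors are even and abelian, and $u,w$ act by multiplication by $t,t^{-1}$. Let $\xi,\eta,x_n$ be the odd variables dual to $u,w,t^n$. Take $V=\mathbb C$ trivial and $D=\operatorname{span}\{x_n:n<0\}$. Then
$$\delta=-\xi J_+-\eta J_-,\qquad J_\pm=\sum_{n\in\mathbb Z}x_n\partial_{n\pm1}.$$

The space $\mathcal F(D)$ is the exterior algebra on $\xi$, $\eta$, the $x_n$ with $n\ge0$, and the $\partial_n$ with $n<0$. For fixed $P\in\mathscr W$ and large $|n|$, the term $x_n\partial_{n\pm1}$ commutes with $P$ and kills $\Omega$. This proves the finiteness assertion.

Finally,
$$J_+\Omega=0,\qquad J_-\Omega=x_0\partial_{-1}\Omega,\qquad J_+J_-\Omega=(x_{-1}\partial_{-1}-x_0\partial_0)\Omega=\Omega.$$
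Hence $\delta^2\Omega=\xi\eta\,\Omega\ne0$. $\square$

### The formal identity holds in every dimension

Let $\widehat{\mathcal A}$ be the space of formal sums $\sum_\mu X^\mu u_\mu$ over monomials of bounded degree, with $u_\mu\in\mathbb C[\partial]\otimes U(\mathfrak g)$. Define $\widehat L$ in the same way, with $u_\mu\in\operatorname{span}(\partial_a)\oplus\mathfrak g$. Its vector fields are the elements with no $\mathfrak g$-component.

A monomial $X^\lambda$ can occur in $(X^\mu u_\mu)(X^\nu u'_\nu)$ only if $X^\mu$ divides $X^\lambda$. For each such $\mu$, only finitely many $\nu$ contribute, because $u_\mu$ involves finitely many derivatives. So each coefficient of a product or bracket is computed from finitely many terms.

Consequently the product, the bracket and their identities extend from finite sums to $\widehat{\mathcal A}$ and $\widehat L$. The elements $\Gamma(A)$, $c$ and $q$ lie in $\widehat L$, and Section 2 applies word for word. Thus **$\delta^2=0$ in $\widehat{\mathcal A}$ for every $\mathfrak g$.**

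Suppose $D$ is spanned by finitely many $X_a$, for example $D=0$. Complete each $C^p_D(\mathfrak g,V)$ by allowing infinite sums over monomials in the remaining $X_a$. The same finiteness count shows that $\widehat{\mathcal A}$ acts on such sums, so the completed spaces form a complex.
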